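\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A strengthened Chang's lemma for Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carenini and Franchi showed that, in vector spaces over $\F_p$, the cancellation in Chang's lemma already takes place inside the cosets of a subspace. We prove this in every finite abelian group, with a single Bohr set in place of the subspace and with arbitrary test functions in place of characters. The Bohr set has polynomial widths and rank $(2+o(1))\eps^{-2}\log(1/\alpha)$, and the constant $2$ is optimal. We deduce a localized counting lemma in all finite abelian groups. Over $\F_p$ with $p\ge5$ we also halve the dimension bound, which is best possible.
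\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Chang's lemma \cite{Cha02} says that the characters which correlate strongly with a set of density $\alpha$ are generated by about $\log(1/\alpha)$ of them. It first appeared in work on Freiman's theorem, and it is now a standard ingredient in bounds for Roth's theorem \cite{San11,BS20} and for the Bogolyubov--Ruzsa lemma \cite{Fei26,HKL26}. In vector spaces such arguments pass to subspaces, and in other groups they pass to Bohr sets.

Let $G$ be a finite abelian group. We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t\in\T$ to $0$. A character is a homomorphism $\xi:G\to\T$, and $\widehat f(\xi)=\E_{x\in G}f(x)e(-\xi(x))$. As in \cite{BS20}, a \emph{Bohr set} of rank $r$ and widths $\rho_1,\dots,\rho_r$ is a set
\[
B=\{x\in G:\|\xi_j(x)\|\le\rho_j\text{ for }1\le j\le r\},\qquad \xi_1,\dots,\xi_r\in\widehat G.
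\]
Throughout the paper, $A\subseteq G$ has density $\alpha>0$, we fix $\eps\in(0,1)$, and
\[
d=\frac2{\eps^2}\log\frac1\alpha .
\]

\begin{thm}[Chang's lemma]
If $G=\F_p^m$, then there is a subspace $W$ of codimension at most $d$ such that $|\widehat{\one_A}(\xi)|\le\eps\alpha$ for every character $\xi$ that is non-trivial on $W$.
\end{thm}

\subsection{Strengthened Chang's lemma}
Carenini and Franchi found that the same codimension gives cancellation within the cosets of $W$.

\begin{thm}[{\cite[Theorem 1.3]{CF26}}]\label{thm:CF}
If $G=\F_p^m$, then there is a subspace $W$ of codimension at most $d$ such that
\[
\E_{y\in G}\bigl|\E_{z\in W}\one_A(y+z)e(\xi(z))\bigr|\le\eps\alpha
\]
for every character $\xi$ that is non-trivial on $W$.
\end{thm}

For general groups they obtain a substitute in which cosets are replaced by weights resembling Riesz products. They end their paper by pointing out two limitations: their refinement procedure does not work with Bohr sets if Chang's bound is to be kept, and the substitute does not seem to give a localized counting lemma.

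Our main result addresses both points. For non-empty $S\subseteq G$, let $\alpha_S(y)=\E_{z\in S}\one_A(y+z)$ be the density of $A$ on $y+S$.

\begin{thm}[Strengthened Chang's lemma for Bohr sets]\label{thm:main}
For every $\eta>0$ there is a constant $C=C(\eta)$ with the following property. For every finite abelian group $G$, and all $A$ and $\eps$ as above, there is a Bohr set $B$ of rank at most $(1+\eta)d+C$, with all widths at least $(d+2)^{-C}$, such that
\begin{equation}\label{eq:main}
\E_{y\in G}\Bigl|\E_{z\in B}\bigl(\one_A(y+z)-\alpha_B(y)\bigr)T(z)\Bigr|
\le\eps\alpha\bigl(\E_{z\in B}|T(z)|^2\bigr)^{1/2}
\end{equation}
for every function $T:B\to\C$.
\end{thm}

When $B$ is a subspace and $T$ is a character, \eqref{eq:main} is the conclusion of Theorem~\ref{thm:CF}. In Theorem~\ref{thm:main} there are no exceptional frequencies, and no second, narrower Bohr set is needed. Taking $T=\one_S$ gives
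\[
\E_y|\alpha_S(y)-\alpha_B(y)|\le\eps\alpha\sqrt{|B|/|S|}\qquad\text{for every non-empty }S\subseteq B,
\]
so every dense subset of $B$ sees nearly the same local densities as $B$ does. The widths can be made equal at the cost of doubling the rank (Remark~\ref{rem:widths}).

In vector spaces the losses in the rank disappear, and for $p\ge5$ the bound of Theorem~\ref{thm:CF} can be halved.

\begin{thm}\label{thm:vector}
If $G=\F_p^m$, then \eqref{eq:main} holds for all $T$ with $B$ a subspace of codimension at most $d$. If $p\ge5$, then codimension at most $d/2$ suffices.
\end{thm}

The leading constant is optimal in Theorem~\ref{thm:main}, and in Theorem~\ref{thm:vector} for every $p\ne3$ (Remark~\ref{rem:sharp}).

The main difficulty in Theorem~\ref{thm:main} is to keep the widths polynomial. Increment arguments on Bohr sets, as in \cite{Bou99,Gre05,San11}, shrink all the widths by a polynomial factor at each step. Over $d$ steps this leads to widths $\exp(-O(d\log d))$ and density $\exp(-O(d^2\log d))$, whereas our Bohr set has density $\exp(-O(d\log d))$ for $d\ge2$. The theorem is also related to the almost-periodicity results of Croot and Sisask \cite{CS10}, Fei \cite{Fei26}, and Hosseini, Kelley and Lovett \cite{HKL26}. Those results control $\alpha_S$ for sets $S$ whose density is fixed in advance, and the rank grows as that density falls. They therefore do not cover subsets of the Bohr set that they produce.

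\subsection{Localized counting}
For $f_1,\dots,f_4:G\to\C$, put
\[
\Lambda_4(f_1,f_2,f_3,f_4)=\E_{x_1+x_2=x_3+x_4}f_1(x_1)f_2(x_2)\overline{f_3(x_3)f_4(x_4)}
=\sum_{\xi}\widehat f_1(\xi)\widehat f_2(\xi)\overline{\widehat f_3(\xi)\widehat f_4(\xi)}.
\]
The next statement extends \cite[Proposition 1.5]{CF26} to all finite abelian groups.

\begin{prop}[Localized counting]\label{prop:count}
Let $B$ be the Bohr set of Theorem~\ref{thm:main}, and let $g=\alpha_B$. Suppose that $q_1,\dots,q_4:G\to\C$ satisfy $|q_i|\le1$ and $|q_i(x+z)-q_i(x)|\le\delta$ for all $x\in G$ and $z\in B$. Then
\[
\bigl|\Lambda_4(q_1\one_A,\dots,q_4\one_A)-\Lambda_4(q_1g,\dots,q_4g)\bigr|
\le\bigl(2(\eps+\delta)^2+4\delta\bigr)\alpha^3 .
\]
\end{prop}

\subsection{Structure of the paper}
Section~\ref{sec:vector} puts \eqref{eq:main} in a dual form and proves Theorem~\ref{thm:vector}. Section~\ref{sec:count} derives the counting lemma from that form. Section~\ref{sec:bohr} contains the proof of Theorem~\ref{thm:main}.

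\section{Proof of the strengthened Chang's lemma for vector spaces}\label{sec:vector}

Entropy was used to prove Chang's lemma by Impagliazzo, Moore and Russell \cite{IMR14}, and Pinsker's inequality by Hambardzumyan and Li \cite{HL20}. The iteration in this section is essentially that of \cite{CF26}. We run it with a mean square in place of a mean, which lets Parseval's identity deal with all test functions at once.

Let $X$ be uniform on $A$ and let $U$ be uniform on $G$. Let $\mathcal F$ be the set of functions
\[
F(z)=\E\,h(X+z),\qquad h:G\to\C,\quad|h|\le1 .
\]
For a non-empty symmetric set $B$, define
\[
\osc(B)=\sup_{F\in\mathcal F}\bigl(\E_{z\in B}|F(z)-\E_BF|^2\bigr)^{1/2}.
\]
Since $\E_yh(y)\one_A(y+z)=\alpha F(-z)$, the left-hand side of \eqref{eq:main} equals
$\alpha\sup_{F}|\E_{z\in B}(F(-z)-\E_BF)T(z)|$. Hence
\begin{equation}\label{eq:dual}
\text{\eqref{eq:main} holds for all $T$}\quad\Longleftrightarrow\quad\osc(B)\le\eps .
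\end{equation}

We write $\KL(Y\|Y')$ for the Kullback--Leibler divergence between the laws of $Y$ and $Y'$. We have $\KL(X\|U)=\log(1/\alpha)$, and applying the same random map to both variables cannot increase the divergence. Suppose that $Z,Z'$ take values in $\T$, and put $M(y)=\E[e(Z)\mid Y=y]$ and $M'(y)=\E[e(Z')\mid Y'=y]$. The chain rule and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\KL(Y,Z\,\|\,Y',Z')-\KL(Y\|Y')\ge\tfrac12\E|M(Y)-M'(Y)|^2 .
\end{equation}

\begin{lem}\label{lem:subgroup}
Let $G_0$ be a subgroup of a finite abelian group $G$. There are at most $d$ characters of $G$ whose common kernel $W$ in $G_0$ satisfies $\osc(W)\le\eps$.
\end{lem}

\begin{proof}
Start with $W=G_0$. For a character $\xi$ that is non-trivial on $W$, let $M_\xi=\E[e(\xi(X))\mid X+W]$. The same conditional mean for $U$ vanishes. By \eqref{eq:pinsker}, replacing $W$ by $W\cap\ker\xi$ increases $\KL(X+W\|U+W)$ by at least $\frac12\E|M_\xi|^2$. This divergence lies in $[0,\log(1/\alpha)]$, so after at most $d$ replacements we have $\E|M_\xi|^2\le\eps^2$ for all such $\xi$.

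Let $F\in\mathcal F$ come from $h$, and put $b_\xi(y+W)=\E_{x\in y+W}h(x)e(-\xi(x))$. For $\xi$ non-trivial on $W$,
\[
\bigl|\E_{z\in W}F(z)e(-\xi(z))\bigr|^2=\bigl|\E\,M_\xi\, b_\xi(X+W)\bigr|^2\le\eps^2\,\E|b_\xi(X+W)|^2 .
\]
Sum over one extension $\xi$ of each non-trivial character of $W$. By Parseval's identity the left-hand sides add up to the variance of $F$ on $W$, while $\sum_\xi|b_\xi|^2\le1$ on each coset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The first assertion is Lemma~\ref{lem:subgroup} with $G_0=G$. Let $p\ge5$ and $t\ge0$. The Fourier coefficients of $e^{t\cos\theta}$ are the Bessel functions $I_{|j|}(t)$, which are non-negative and decrease with $|j|$. Thus, for every $\theta$,
\[
\E_{a\in\F_p}e^{t\cos(2\pi a/p+\theta)}\le\sum_{j\in\Z}I_{p|j|}(t)\le\sum_{j\in\Z}I_{4|j|}(t)=\cosh^2(t/2)\le e^{t^2/4}.
\]
By the variational formula for the divergence, a distribution on the $p$th roots of unity with mean $M$ has divergence at least $\sup_t(t|M|-t^2/4)=|M|^2$ from the uniform one. Each replacement in the proof of Lemma~\ref{lem:subgroup} therefore gains at least $\eps^2$, and there are at most $d/2$ of them.
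\end{proof}

\begin{rem}\label{rem:sharp}
Let $A=\{x\in\F_p^m:\sum_i\cos(2\pi x_i/p)>\eps m\}$. By symmetry $|\widehat{\one_A}(\xi)|>\eps\alpha$ for each coordinate character $\xi$, so $\{0\}$ is the only subspace satisfying \eqref{eq:main}. Let $m\to\infty$ and then $\eps\to0$. By Cram\'er's theorem, $d/m$ tends to $1$ if $p=2$ and to $2$ if $p$ is odd. A Bohr set of rank $r$ in $\F_2^m$ is a subspace of codimension at most $r$, so this proves both optimality claims in the introduction.
\end{rem}

\section{Proof of the localized counting lemma}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $f_i=q_i\one_A$ and $\theta(\xi)=\E_{z\in B}e(\xi(z))\in[-1,1]$. The function $F\in\mathcal F$ that comes from $h(x)=q_i(x)e(-\xi(x))$ is within $\delta$ of $\alpha^{-1}\widehat f_i(\xi)e(-\xi(z))$ at every $z\in B$. Comparing standard deviations on $B$ and using \eqref{eq:dual}, we get
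\[
|\widehat f_i(\xi)|\sqrt{1-\theta(\xi)^2}\le(\eps+\delta)\alpha .
\]
Let $f_i'(x)=\E_{z\in B}f_i(x+z)$, whose Fourier transform is $\theta\widehat f_i$. Since $1-\theta^4\le2(1-\theta^2)$,
\[
|\Lambda_4(f_1,\dots,f_4)-\Lambda_4(f_1',\dots,f_4')|
\le2(\eps+\delta)^2\alpha^2\sum_\xi|\widehat f_3(\xi)\widehat f_4(\xi)|\le2(\eps+\delta)^2\alpha^3 .
\]
Finally, $|f_i'-q_ig|\le\delta g$, and both $|f_i'|$ and $|q_ig|$ are at most $g$. Replacing the $f_i'$ by the $q_ig$ one at a time costs at most $4\delta\Lambda_4(g,g,g,g)\le4\delta\alpha^3$.
\end{proof}

For a subspace $B$ we have $\theta\in\{0,1\}$, so the factor $2$ can be dropped. With $\delta=0$ this is the estimate of \cite{CF26}.

\section{Strengthened Chang's lemma for finite abelian groups}\label{sec:bohr}

We prove Theorem~\ref{thm:main} in the following form.

\begin{thm}\label{thm:restated}
Let $0<\eta\le1/2$ and $\alpha\le1/2$, and let $n\ge d$ be an integer that is sufficiently large in terms of $\eta$. Then there is a Bohr set $B$ of rank at most $(1+4\eta)n$, with widths at least $n^{-O_\eta(1)}$, such that $\osc(B)\le(1+O(\eta))\eps$.
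\end{thm}

For $\alpha\le1/2$, Theorem~\ref{thm:main} follows from this and \eqref{eq:dual}: replace $\eps$ by $\eps/(1+O(\eta))$, take $n$ as small as allowed, and rescale $\eta$. For $1/2<\alpha<1$, the left-hand side of \eqref{eq:main} is the same for $A$ and for $G\setminus A$. We apply the result to $G\setminus A$ with $\eps'=\eps\alpha/(1-\alpha)$. This does not increase $d$, because $x\log(1/x)/(1-x)$ is increasing on $(0,1)$. If $\eps'\ge1$ or $\alpha=1$, we take $B=G$.

From now on we assume the hypotheses of Theorem~\ref{thm:restated}. In particular,
\[
\eps^2\ge1/n\qquad\text{and}\qquad\alpha\ge e^{-n}.
\]

The proof has three parts. We first prove the theorem with a Gaussian weight in place of $B$. A Gaussian is an average of translates of a Gaussian that is narrower in one chosen direction only, and this is what keeps the iteration cheap. We then show that a suitable marginal of a cube is almost an average of translates of a Gaussian. Finally, we use random characters to build a Bohr set that behaves like this marginal.

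Several ingredients are classical. Gaussian sums over lattices are used as in \cite{Ban93}, and the removal of short relations resembles the passage to irrational sequences in \cite{GT10}. The transport map in Section~\ref{sec:cube} is of the kind used in Malliavin calculus, and inverting the heat flow by imaginary translations is an old device. Perturbing a lattice so that a quotient has few generators goes back to Paz and Schnorr \cite{PS87}.

\subsection{Gaussian weights}
Set
\[
t_1=n^{-3},\qquad t_0=n^{-6},\qquad\tau=n^{-12},\qquad R=n^7 .
\]
A \emph{model} consists of an inner product on some $\R^k$, a closed subgroup $H$ of $\T^k=\R^k/\Z^k$, and a homomorphism $\phi:G\to H$. Lengths, gradients and $\vol$ refer to this inner product. Densities and integrals on $H$ refer to its Haar probability measure. We use the same symbol for a vector and for its image in the torus.

Let $E\le\R^k$ be the tangent space of $H$. For $\chi\in\widehat H$, let $|\chi|$ be the norm of its differential, which is a linear functional on $E$. Let $N_t$ be a Gaussian vector in $E$ with covariance $tI$, independent of everything else, and let $\gamma_t$ be its law. Put $P_tq(w)=\E\,q(w+N_t)$. The density of $N_t$ on $H$ is
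\[
p_t(w)=\sum_{\chi\in\widehat H}e^{-2\pi^2t|\chi|^2}e(\chi(w)).
\]
The model is \emph{reduced} if $|\chi|>R$ for every non-zero $\chi\in\widehat H$ with $\chi\circ\phi=0$. A character $\xi\in\widehat G$ is \emph{low} if $\xi=\chi\circ\phi$ for some $\chi$ with $|\chi|\le n^2$, and \emph{high} otherwise.

\begin{lem}\label{lem:equi}
In a reduced model with $k\le n$, the variable $\phi(U)+N_t$ has density $1+O(e^{-n})$ for every $t\ge\tau$. Moreover, $\E[e(\xi(U))\mid\phi(U)+N_{t_1}]=O(e^{-n})$ everywhere, for every high $\xi$.
\end{lem}

\begin{proof}
We have
\[
\E_ze(\xi(z))p_t(w-\phi(z))=\sum_{\chi\circ\phi=\xi}e^{-2\pi^2t|\chi|^2}e(\chi(w)).
\]
The differentials of the characters in this sum are $R$-separated. If $a\le R$ and $ta^2\ge n$, volume packing shows that the terms with $|\chi|>a$ contribute at most $\sum_{j\ge1}(2j+3)^ne^{-2\pi^2nj^2}\le e^{-n}$. Take $a=R$ and $\xi=0$ for the first claim, and $a=n^2$ for the second.
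\end{proof}

\begin{prop}\label{prop:gauss}
Let $0<s\le1$ and $1\le\ell\le n$. There is a reduced model with $k\le n$ that has the following properties.
\begin{enumerate}
\item[(a)] The coordinate functionals on $\R^k$ have norm at most $s$, and
\[
\vol(\T^k)\le s^{-k}\exp\bigl(O_\eta(n\log n+n\ell^2)\bigr).
\]
\item[(b)] Every vector of $\R^k\setminus E$ whose image lies in $H$ has distance at least $n$ from $E$.
\item[(c)] For each $F\in\mathcal F$ there is a smooth $F_1:H\to\C$ with $|F_1|\le2$ and $|\nabla F_1|=O(\eta\eps/\ell)$ such that, for all $w\in H$,
\[
\E_z\,p_1(\phi(z)-w)\,|F(z)-F_1(w)|^2\le(1+O(\eta))\eps^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the iteration.} We start with $k=0$ and use three moves.
\begin{itemize}
\item \emph{Adjoin} $\xi\in\widehat G$. Replace $H$ by $H\times\T$ and $\phi$ by $(\phi,\xi)$. The new basis vector has length $1/s$ and is orthogonal to the old ones.
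\item \emph{Stretch} along a unit vector $v\in E$. Double lengths in the direction $v$, leaving $v^\perp$ unchanged.
\item \emph{Cut} along a non-zero $\chi\in\widehat H$ with $\chi\circ\phi=0$ and $|\chi|\le R$. Replace $H$ by $\ker\chi$, with tangent space $E'$. If $|\chi|>0$, also multiply lengths by $nR$ in the direction in $E$ orthogonal to $E'$.
\end{itemize}
For $t>0$ consider the potential
\[
\Phi_t=\KL\bigl(\phi(X)+N_t\,\|\,\phi(U)+N_t\bigr)\in[0,\log(1/\alpha)].
\]
No move decreases any $\Phi_t$, since the old variables are obtained from the new ones by deleting a coordinate or by adding independent Gaussian noise.

We cut whenever the model is not reduced. When it is reduced, we adjoin a character if this increases $\Phi_{t_1}$ by more than $\eps^2/2$. Failing that, we stretch if this increases $\Phi_{1/2}$ by more than $\eta^2\eps^2/\ell^2$, or increases $\Phi_t$ by more than $\eta^2\eps^2$ for some power of two $t\in[t_0/4,1]$. Otherwise we stop.

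At most $d\le n$ characters are adjoined, and there are $O_\eta(n\log n+n\ell^2)$ stretches. A cut with $|\chi|>0$ lowers $\dim E$, so there are at most $n$ of these. A cut with $|\chi|=0$ lowers the number of components of $H$. Hence the process stops at a reduced model. No move increases the norm of a coordinate functional, and the three moves multiply $\vol(\T^k)$ by $1/s$, by $2$, and by at most $nR$. This gives (a).

Property (b) holds throughout. Changing lengths in a direction of $E$ does not change distances to $E$, so only vectors $u\in E\setminus E'$ in a cut need checking. If the image of such a $u$ lies in $\ker\chi$, then the differential of $\chi$ takes a non-zero integer value at $u$. So $u$ has distance at least $1/R$ from $E'$ before the rescaling, and at least $n$ after it.

\smallskip
\emph{Step 2: what stopping gives.} Let $Y=\phi(X)+N_{t_1}$ in the final model. Adjoining $\xi$ would append the coordinate $\xi(X)+\zeta$, where $\zeta$ is an independent Gaussian with $\E e(\zeta)=e^{-2\pi^2t_1s^2}=1-O(n^{-3})$. So \eqref{eq:pinsker} and Lemma~\ref{lem:equi} give
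\begin{equation}\label{eq:high}
\bigl\|\E[e(\xi(X))\mid Y]\bigr\|_2\le\eps+O(1/n)\qquad\text{for every high }\xi .
\end{equation}

Next let $g_t$ be the density of $\phi(X)+N_t$. Let $\mathcal I_t$ be the supremum over unit vectors $v\in E$ of the Fisher information $\int(\partial_vg_t)^2/g_t$, taken over the components where $g_t>0$. (It is $0$ if $E=0$.) A stretch along $v$ removes variance $3t/4$ from $N_t$ in the direction $v$. By de Bruijn's identity \cite{Sta59}, the heat flow in the direction $v$ decreases $\int g\log g$ at a rate equal to half the Fisher information in that direction. Fisher information decreases under convolution. By Lemma~\ref{lem:equi}, the reference density in $\Phi_t$ is $1+O(e^{-n})$ both before and after a stretch, provided $t\ge4\tau$. Hence the best stretch increases $\Phi_t$ by at least $\frac38t\mathcal I_t-O(e^{-n})$. As $\mathcal I_t$ decreases with $t$, the stopping rule gives
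\begin{equation}\label{eq:fisher}
\mathcal I_{1/2}=O(\eta^2\eps^2/\ell^2),\qquad t\,\mathcal I_t=O(\eta^2\eps^2)\quad\text{for }t_0/2\le t\le1 .
\end{equation}
Moving the derivative onto $g_t$ and using the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{eq:grad}
\bigl|\nabla_w\E\,q(w+\phi(X)+N_t)\bigr|^2\le\mathcal I_t\,\E|q(w+\phi(X)+N_t)|^2
\end{equation}
for smooth real $q$. It follows for complex $q$ by adding the real and imaginary parts.

\smallskip
\emph{Step 3: scales between $t_0$ and $1$.} Let $F\in\mathcal F$ come from $h$, and define
\[
h_t(w)=\E_xh(x)p_t(w-\phi(x)),\qquad F_t(w)=\E_zF(z)p_t(w-\phi(z)).
\]
Both solve the heat equation $\partial_tq_t=\frac12\Delta q_t$, and both are bounded by $2$ for $t\ge\tau$. They are related by
\[
F_t(w)=\E\,h_{t/2}(w+\phi(X)+N_{t/2}).
\]
By \eqref{eq:fisher} and \eqref{eq:grad} we get $|\nabla F_1|=O(\eta\eps/\ell)$. Applying \eqref{eq:grad} to the partial derivatives of $h_{t/2}$ and summing, we get, for $t_0\le t\le1$,
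\begin{equation}\label{eq:hess}
t\,\|\nabla^2F_t(w)\|_{\mathrm{HS}}^2\le O(\eta^2\eps^2)\,\E\bigl(P_{t/2}|\nabla h_{t/2}|^2\bigr)(w+\phi(X)).
\end{equation}
Every solution of the heat equation satisfies $\frac{\partial}{\partial t}P_{1-t}|q_t|^2=-P_{1-t}|\nabla q_t|^2$. We use this for $F_t$, then for its partial derivatives in an integration by parts in $t$, and finally for $h_t$. Together with \eqref{eq:hess}, it gives
\begin{align}
\E|F_{t_0}(w+N_{1-t_0})-F_1(w)|^2
&=\int_{t_0}^1P_{1-t}|\nabla F_t|^2(w)\,dt\notag\\
&\le|\nabla F_1(w)|^2+\int_{t_0}^1t\,P_{1-t}\|\nabla^2F_t\|_{\mathrm{HS}}^2(w)\,dt\notag\\
&\le O(\eta^2\eps^2)\Bigl(1+\E\int_{t_0/2}^{1/2}P_{1-t}|\nabla h_t|^2(w+\phi(X))\,dt\Bigr)\notag\\
&=O(\eta^2\eps^2),\label{eq:large}
\end{align}
since the last integral is at most $\|h_{t_0/2}\|_\infty^2\le4$.

\smallskip
\emph{Step 4: scales below $t_0$.} Fix $w\in H$, and put
\[
V=\phi(U)+N_{t_0},\qquad\Omega(y)=\sqrt{p_{1-t_0}(y-w)},\qquad\omega=(P_{t_1}\Omega)\circ\phi .
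\]
Hellinger distance does not increase under the map $E\to H$, so $\|\Omega(\cdot+u)-\Omega\|_2^2\le|u|^2$ for $u\in E$. Take $u=N_{t_1}-N_{t_0}$, with the two Gaussians independent. Given $u$, the vector $N_{t_0}$ is a shifted isotropic Gaussian of variance at least $t_0/2$, so $V$ has conditional density at most $2$. By Jensen's inequality,
\begin{equation}\label{eq:window}
\E|\omega(U)-\Omega(V)|^2\le\E|\Omega(V+u)-\Omega(V)|^2\le2\E|u|^2=O(n^{-2}).
\end{equation}

Consider $q=\omega F$ on $G$, which satisfies $\|q\|_2^2\le2$ by Lemma~\ref{lem:equi}. A change of variables gives
\[
\widehat q(\xi)=\E\bigl[e(\xi(X))\,b_\xi(Y)\bigr],\qquad
b_\xi(y)=\E_xh(x)\Omega(\phi(x)-y)e(-\xi(x)).
\]
By Parseval's identity and Lemma~\ref{lem:equi}, $\sum_\xi|b_\xi(y)|^2\le1+O(e^{-n})$. So \eqref{eq:high} and the Cauchy--Schwarz inequality give
\[
\Bigl(\sum_{\xi\text{ high}}|\widehat q(\xi)|^2\Bigr)^{1/2}\le\eps+O(1/n).
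\]
For each low $\xi$ choose $\chi_\xi$ as in the definition, and put $\Xi(y)=\sum_{\xi\text{ low}}\widehat q(\xi)e(\chi_\xi(y))$. By orthogonality on $G$,
\[
\E\Bigl|\Xi(V)-\sum_{\xi\text{ low}}\widehat q(\xi)e(\xi(U))\Bigr|^2\le4\pi^2t_0n^4\|q\|_2^2=O(n^{-2}).
\]
With \eqref{eq:window}, these estimates show that $\|\Omega(V)F(U)-\Xi(V)\|_2\le\eps+O(1/n)$. The best approximation to $\Omega(V)F(U)$ by a function of $V$ is its conditional expectation, which is $\Omega(V)(F_{t_0}(V)+O(e^{-n}))$. Therefore
\[
\bigl\|\Omega(V)(F(U)-F_{t_0}(V))\bigr\|_2\le\eps+O(1/n)\le(1+\eta)\eps .
\]
Since $V$ has density at most $2$, \eqref{eq:large} gives $\|\Omega(V)(F_{t_0}(V)-F_1(w))\|_2=O(\eta\eps)$. As $\E[\Omega(V)^2\mid U=z]=p_1(\phi(z)-w)$, the triangle inequality proves (c).
\end{proof}

\subsection{Marginals of a cube}\label{sec:cube}
For a measure, $\|\cdot\|$ denotes the total variation norm.

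\begin{lem}\label{lem:cube}
There is a number $\ell\ge1$ with $\ell=O_\eta(\sqrt{\log n})$ such that the following holds for every Euclidean space $E$ of dimension $r\le n$. There are an integer $k'\le2\eta n$, a rotated copy $Q_0$ of $[-\ell,\ell]^{r+k'}$ in the orthogonal sum $E\oplus\R^{k'}$, and a probability measure $\lambda$ on $E$, such that the $E$-marginal $\pi$ of the uniform measure on $Q_0$ satisfies
\[
\|\pi-\lambda*\gamma_1\|\le n^{-2},
\]
and $\Var_\lambda q\le10\ell^2\sup|\nabla q|^2$ for every smooth $q:E\to\C$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\eta$. We first treat one block of large dimension $b$. Put $b'=b+\lceil\eta b\rceil$. By Kashin's theorem \cite{Kas77}, there is a $b$-dimensional subspace of $\R^{b'}$ on which $\|y\|_1\ge c\sqrt{b'}\,|y|$, where $c=c(\eta)>0$. Let $\Pi:\R^{b'}\to\R^b$ be the orthogonal projection onto it, in orthonormal coordinates. Let $dx$ be the uniform probability measure on $[-1,1]^{b'}$, and let $\pi_0=\Pi_*dx$.

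\smallskip
\emph{Step 1: a good set.} For $x$ in the cube, put
\[
J(x)=\diag(1-x_j^2),\qquad S(x)=\Pi J(x)\Pi^{\mathsf T}.
\]
Deleting at most $c^2b'/4$ coordinates from a vector $y$ of the subspace removes at most $\frac c2\sqrt{b'}|y|$ from $\|y\|_1$, and so leaves Euclidean norm at least $c|y|/2$. The probability that $1-x_j^2<a$ for more than $c^2b'/4$ indices is at most $2^{b'}a^{c^2b'/4}$, which is at most $e^{-b}$ for a small constant $a$. Hence, with $c_0=ac^2/8$, we have $S(x)\succeq2c_0I$ outside a set of measure $e^{-b}$. Let
\[
\mathcal G=\{x\in[-1,1]^{b'}:S(x)\succeq c_0I\}.
\]
This set is convex, because each $1-x_j^2$ is concave.

\smallskip
\emph{Step 2: translations.} For $x\in\mathcal G$ and $u\in\R^b$, put $y=\Pi^{\mathsf T}S(x)^{-1}u$ and $\Theta_u(x)=x+J(x)y$. Then $\Pi\Theta_u(x)=\Pi x+u$. The derivative of $\Theta_u$ is $I+K_u(x)$, where
\[
K_u(x)=\bigl(I-J(x)\Pi^{\mathsf T}S(x)^{-1}\Pi\bigr)\diag(-2x_jy_j).
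\]
This matrix is linear in $u$. We extend it to $u\in\C^b$, and note that $\|K_u\|_{\mathrm{HS}}=O(|u|)$.

Let $u$ be real with $|u|\le u_0$, where $u_0$ is a small constant. Then $K_u$ has norm at most $1/2$ on the convex set $\mathcal G$, so $\Theta_u$ is injective there. It maps $\mathcal G$ into the cube, since $t\mapsto t+(1-t^2)y_j$ is an increasing bijection of $[-1,1]$ when $|y_j|<1/2$.

The image contains every $x'$ in the cube with $S(x')\succeq2c_0I$. Indeed, for $v\in\R^b$ with $|v|\le u_0/c_0$, let $x(v)$ be the solution in the cube of $x+J(x)\Pi^{\mathsf T}v=x'$. Then $J(x(v))-J(x')$ has norm at most $2|v|\le c_0$, so $x(v)\in\mathcal G$. Thus $v\mapsto S(x(v))^{-1}u$ maps this ball continuously to itself. Brouwer's theorem gives a fixed point $v$, and then $\Theta_u(x(v))=x'$.

Define the complex measures
\[
\mu_u=\Pi_*\bigl(\one_{\mathcal G}\det(I+K_u)\,dx\bigr),\qquad u\in\C^b,
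\]
which depend polynomially on $u$. The change of variables formula and the bound $|\det(I+K)|\le\exp(\sqrt{b'}\|K\|_{\mathrm{HS}})$ give
\begin{equation}\label{eq:shift}
\|\mu_u-\pi_0*\delta_{-u}\|\le e^{-b}\quad(u\in\R^b,\ |u|\le u_0),\qquad
\|\mu_u\|\le e^{O(\sqrt b\,|u|)}\quad(u\in\C^b).
\end{equation}

\smallskip
\emph{Step 3: deconvolution.} For real $u,v$ of norm at most $u_0/3$, consider the measure-valued polynomial $\mathcal E(z)=\mu_{zv}*\delta_u-\mu_{zv-u}$. By \eqref{eq:shift}, its norm is at most $2e^{-b}$ on $[-2,2]$ and at most $e^{O(\sqrt b)}$ for $|z|\le2$. The function $\log\|\mathcal E(z)\|$ is subharmonic. In the upper half-disc of radius $2$, the diameter has positive harmonic measure seen from $i$. Hence $\|\mathcal E(i)\|\le e^{-c_1b}$ for a constant $c_1>0$ and large $b$.

Now let $u,v$ be independent Gaussians of covariance $\sigma^2I$, where $\sigma=c_2/\sqrt b$ and $c_2$ is a small constant. Put $\lambda_0=\E\mu_{iv}$. The law of $iv-u$ is invariant under multiplication by unit complex numbers, so $\E\mu_{iv-u}=\mu_0$. The event $\max(|u|,|v|)>u_0/3$ has probability at most $e^{-4b}$. By \eqref{eq:shift} and the Cauchy--Schwarz inequality, it contributes at most $e^{-b}$ to $\E\|\mathcal E(i)\|$. Taking $c_1\le1$, we obtain
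\begin{equation}\label{eq:deconv}
\|\lambda_0*\gamma_{\sigma^2}-\pi_0\|\le\E\|\mathcal E(i)\|+\|\mu_0-\pi_0\|=O(e^{-c_1b}).
\end{equation}

We next check that $\lambda_0$ is positive. We have $\lambda_0=\Pi_*(\one_{\mathcal G}\vartheta\,dx)$, where $\vartheta(x)=\E\det(I+iK_v(x))$ is real by the symmetry $v\mapsto-v$. Apply the inequality $|(1+z)e^{-z}-1|\le e^{O(|z|^2)}-1$ to the eigenvalues of $iK_v$, whose squared moduli add up to at most $\|K_v\|^2_{\mathrm{HS}}$. This gives
\[
|\det(I+iK_v)-1|\le|\tr K_v|+e^{O(|v|^2)}-1 .
\]
The linear functional $v\mapsto\tr K_v$ has norm $O(\sqrt b)$, so the right-hand side has expectation $O(c_2)$. Hence $1/2\le\vartheta\le3/2$ on $\mathcal G$ if $c_2$ is small.

Normalize $\lambda_0$ to a probability measure $\lambda_1$. It still satisfies $\|\lambda_1*\gamma_{\sigma^2}-\pi_0\|=O(e^{-c_1b})$. Moreover $\lambda_1\le3\pi_0$, and $\pi_0$ is at most $3\lambda_1$ plus a measure of mass $e^{-b}$. The cube, and hence $\pi_0$, satisfies the Poincar\'e inequality $\Var q\le\int|\nabla q|^2$. Thus
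\begin{equation}\label{eq:poincare}
\Var_{\lambda_1}q\le3\Var_{\pi_0}q\le9\int|\nabla q|^2\,d\lambda_1+3e^{-b}\sup|\nabla q|^2 .
\end{equation}

\smallskip
\emph{Step 4: products.} Take $b=\lceil C'\log n\rceil$ for a large constant $C'$, and form the product of $\lceil r/b\rceil$ blocks. The errors \eqref{eq:deconv} add up to at most $n^{-2}$. By the Efron--Stein inequality and \eqref{eq:poincare}, the product of the copies of $\lambda_1$ satisfies $\Var q\le10\sup|\nabla q|^2$. Project onto the first $r$ coordinates and dilate by $\ell=1/\sigma$. The number of discarded dimensions is $k'=\lceil r/b\rceil b'-r\le\eta n+n/b+3b\le2\eta n$.
\end{proof}

\subsection{Construction of the Bohr set}
We need one elementary fact.

\begin{lem}\label{lem:separate}
Let $K\ge2$ be an integer. If a finite abelian group has at most $j$ generators and order at most $K^j$, then it has a family of at most $2j$ characters such that each non-zero $x$ satisfies $\|\chi(x)\|\ge1/(2K)$ for some $\chi$ in the family.
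\end{lem}

\begin{proof}
Write the group as a sum of at most $j$ cyclic groups. On a factor $\Z/q\Z$, use $x\mapsto K^ix/q$ for $0\le i\le\log_Kq$. If all these values have norm less than $1/(2K)$, then $\|K^ix/q\|=K^i\|x/q\|$ for each such $i$. The largest $i$ gives $\|x/q\|<1/q$, so $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
Take $\ell$ from Lemma~\ref{lem:cube}, and take a model from Proposition~\ref{prop:gauss}, with $s$ to be chosen below. Let $k',Q_0,\pi,\lambda$ be given by Lemma~\ref{lem:cube} for its tangent space $E$. Append $k'$ orthogonal circles of length $1/s$, and write
\[
D=k+k'\le2n,\qquad H^+=H\times\T^{k'}\le\T^D,\qquad E^+=E\oplus\R^{k'} .
\]

\emph{Step 1: a Bohr set in the torus that is almost a cube.} Extend $Q_0\subseteq E^+$ to a cube $Q_1=\{u\in\R^D:|o_j(u)|\le\ell\text{ for all }j\}$, where the functionals $o_1,\dots,o_D$ are orthonormal and $Q_1\cap E^+=Q_0$. Put $\kappa=n^6s$ and $\rho=\kappa\ell$. Write $\kappa o_j$ in terms of the coordinate functionals, round each coefficient down, and add independent uniform elements of $\{0,1\}$. This gives $\chi_j\in\Z^D=\widehat{\T^D}$, which is within $2ns$ of $\kappa o_j$ as a functional on $\R^D$, by (a). Hence $Q=\{u\in\R^D:|\chi_j(u)|\le\rho\text{ for all }j\}$ satisfies
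\[
(1-n^{-4})Q_1\subseteq Q\subseteq(1+n^{-4})Q_1 .
\]
By (a), the common kernel $\Delta\le\T^D$ of the $\chi_j$ has order
\[
|\det(\chi_1,\dots,\chi_D)|=\frac{(2\rho)^D\vol(\T^D)}{\vol(Q)}\le(2\kappa)^D\vol(\T^D)\le n^{C_1n},
\]
where $C_1$ depends on $\eta$ but not on $s$. We now fix
\[
K=\lceil n^{C_1/\eta}\rceil,\qquad s=n^{-9}/K .
\]

The number of generators needed for $\Delta$ is the largest corank of the matrix $(\chi_j)$ modulo a prime $p\le n^{C_1n}$. If the corank is at least $i$, then some $i$ rows lie in the span of the others. A subspace of $\F_p^D$ of codimension at least $i$ contains at most $2^{D-i}$ points of any translate of $\{0,1\}^D$. So for each $p$ this event has probability at most $2^{D-i^2}$. Taking $i=\lceil\eta n\rceil$ and summing over $p$, we may fix the $\chi_j$ so that $\Delta$ has at most $\eta n$ generators.

Lemma~\ref{lem:separate} gives at most $2\eta n$ characters $\chi_i'$ of $\Delta$. Extend them to $\T^D$. After subtracting integer combinations of the $\chi_j$, each is a real combination of the $\chi_j$ with coefficients in $[-1,1]$. Thus $|\chi_i'|\le2n\rho$ on $Q$. The conditions
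\begin{equation}\label{eq:conditions}
\|\chi_j(w)\|\le\rho\ \text{ for all }j,\qquad\|\chi_i'(w)\|\le2n\rho\ \text{ for all }i
\end{equation}
define exactly the image of $Q$ in $\T^D$. Indeed, the first group of conditions says that $w=x+u$ with $x\in\Delta$ and $u\in Q$. The second then gives $\|\chi_i'(x)\|\le4n\rho<1/(2K)$, and so $x=0$.

Let $\mathcal B$ be the set of $w\in H^+$ satisfying \eqref{eq:conditions}. Vectors in $Q$ have length less than $n$, so (b) gives
\begin{equation}\label{eq:sandwich}
(1-n^{-4})Q_0\subseteq\mathcal B\subseteq(1+n^{-4})Q_0 .
\end{equation}
Non-zero integer vectors have length at least $1/s$, so $2Q_0$ embeds in $H^+$. Let $\mu$ be the Haar measure of $Q_0$ in $H^+$. There are at most $(1+4\eta)n\le3n$ conditions in \eqref{eq:conditions}, so the usual pigeonhole bound shows that $\mathcal B$ has measure at least $\rho^{3n}$. Hence $\mu\ge\rho^{3n}/2$. Put
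\[
\delta=\alpha^2\rho^{3n}n^{-3}\ge n^{-O_\eta(n)},\qquad K'=\lceil n/(s\sqrt\tau)\rceil=n^{O_\eta(1)} .
\]

\emph{Step 2: groups that almost have small exponent.} Suppose that $|aG|\le(K'/\delta)^2=n^{O_\eta(n)}$ for some integer $1\le a\le K'$. List the invariant factors of $aG$ in decreasing order, padded with ones, and let $q$ be the one in position $\lceil\eta n\rceil$. Then $q\le n^{O_\eta(1)}$, and $aqG$ has at most $\eta n$ generators. Let $G_0=\{z:aqz=0\}$, so that $G/G_0\cong aqG$. By Lemma~\ref{lem:separate}, $G_0$ is a Bohr set of rank at most $2\eta n$ and widths $n^{-O_\eta(1)}$. On $G_0$, the condition $\|\xi(z)\|\le1/(2aq)$ is equivalent to $\xi(z)=0$. The subgroup given by Lemma~\ref{lem:subgroup} is therefore a Bohr set with the required properties.

\smallskip
\emph{Step 3: random characters.} We may now assume that $|aG|>(K'/\delta)^2$ for all $1\le a\le K'$. Call $(z,z')\in G^2$ \emph{generic} if $az+a'z'\ne0$ for all integer pairs $(a,a')\neq(0,0)$ with $|a|,|a'|\le K'$. By a union bound, the proportion of pairs that are not generic is at most $9\delta^2$.

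Let $\psi:G\to\T^{k'}$ consist of $k'$ independent uniformly random characters, and put $\phi^+=(\phi,\psi)$. Then
\[
B=\{z\in G:\phi^+(z)\in\mathcal B\}
\]
is a Bohr set of rank at most $(1+4\eta)n$ and widths at least $\rho\ge n^{-O_\eta(1)}$. We show that $\osc(B)$ is small for some choice of $\psi$.

Let $N^+=(N_\tau,\zeta)$ be a Gaussian in $E^+$ with covariance $\tau I$. The coordinates of $\zeta$ have standard deviation $s\sqrt\tau\ge n/K'$. With $\theta$ uniform on $\T^{k'}$, define
\[
\beta_\psi(z)=\mathbb P\bigl(\phi^+(z)+N^+\in Q_0\mid\psi\bigr),\qquad
\beta(z)=\mathbb P\bigl((\phi(z)+N_\tau,\theta)\in Q_0\bigr).
\]
Let $(z,z')$ be generic, and let $\zeta'$ be an independent copy of $\zeta$. For each coordinate $j$, the law of $(\psi_j(z),\psi_j(z'))$ has vanishing Fourier coefficients at all non-zero frequencies in $[-K',K']^2$. Summing the Gaussian tails over the other frequencies, we see that $(\psi(z)+\zeta,\psi(z')+\zeta')$ has density $1+O(e^{-n^2})$ on $\T^{2k'}$. Since $e^{-n^2}\le\delta^2$, it follows that
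\[
\E_{z,z'}\bigl|\E_\psi(\beta_\psi-\beta)(z)\,(\beta_\psi-\beta)(z')\bigr|=O(\delta^2).
\]
Every $F\in\mathcal F$ has the form $F(z)=\alpha^{-1}\E_xh(x)\one_A(x-z)$. By the Cauchy--Schwarz inequality in $\psi$,
\begin{align}
\E_\psi\sup_{F\in\mathcal F}\bigl|\E_z(\beta_\psi-\beta)(z)|F(z)|^2\bigr|
&\le\alpha^{-2}\E_{x,x'}\E_\psi\bigl|\E_z(\beta_\psi-\beta)(z)\one_A(x-z)\one_A(x'-z)\bigr|\notag\\
&=O(\alpha^{-2}\delta)=O(n^{-3}\mu).\label{eq:sample}
\end{align}

Next we compare $\one_B$ with $\beta_\psi$. By the same density estimate and Lemma~\ref{lem:equi}, the law of $\phi^+(U)+N^+$, with $\psi$ random, is at most twice Haar measure plus a measure of mass $9\delta^2$. Outside an event of probability $e^{-n^3}$ we have $|N^+|\le n^{-4}$. In that case, by \eqref{eq:sandwich}, the events $U\in B$ and $\phi^+(U)+N^+\in Q_0$ can differ only if $\phi^+(U)+N^+$ lies in
\[
(1+2n^{-4})Q_0\setminus(1-2n^{-4})Q_0 .
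\]
This shell has measure $O(n^{-3}\mu)$. Hence
\begin{equation}\label{eq:boundary}
\E_\psi\E_z|\one_B(z)-\beta_\psi(z)|=O(n^{-3}\mu).
\end{equation}

\emph{Step 4: conclusion.} Put $\nu(z)=\int p_1(\phi(z)-w)\,d\lambda(w)$. Let $f$ and $f'$ be the densities on $H$ of $\pi$ and of $\lambda*\gamma_{1-\tau}$. Then $\beta/\mu=(P_\tau f)\circ\phi$ and $\nu=(P_\tau f')\circ\phi$. By Lemmas~\ref{lem:equi} and~\ref{lem:cube},
\[
\E_z|\beta(z)/\mu-\nu(z)|\le2\|\pi-\lambda*\gamma_{1-\tau}\|\le2n^{-2}+O(n\tau)=O(n^{-2}).
\]
Combining this with \eqref{eq:sample} and \eqref{eq:boundary}, we can fix $\psi$ so that
\begin{equation}\label{eq:transfer}
\mu^{-1}\E_z\one_B(z)|F(z)|^2=\E_z\nu(z)|F(z)|^2+O(n^{-2})\qquad\text{for all }F\in\mathcal F .
\end{equation}
The case $F=1$ shows that $B$ has density $(1+O(n^{-2}))\mu$.

Let $F\in\mathcal F$, take $F_1$ from (c), and put $c=\int F_1\,d\lambda$. Lemma~\ref{lem:cube} and the gradient bound in (c) give $\Var_\lambda F_1=O(\eta^2\eps^2)$. Integrating the inequality in (c) against $\lambda$ and using the triangle inequality, we obtain
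\[
\E_z\nu(z)|F(z)-c|^2\le(1+O(\eta))\eps^2 .
\]
Since $|c|\le2$, the function $(F-c)/3$ lies in $\mathcal F$. So \eqref{eq:transfer} and $\eps^2\ge1/n$ give
\[
\E_{z\in B}|F(z)-c|^2\le(1+O(\eta))\eps^2+O(n^{-2})\le(1+O(\eta))\eps^2 .
\]
Thus $\osc(B)\le(1+O(\eta))\eps$, which completes the proof.
\end{proof}

\begin{rem}\label{rem:widths}
Since $4n^2\rho<1/2$, the condition $\|\chi_j(w)\|\le\rho$ in \eqref{eq:conditions} is equivalent to the two conditions $\|\chi_j(w)\|\le2n\rho$ and $\|2n\chi_j(w)\|\le2n\rho$. In Step~2, all widths may be replaced by the smallest one. So the widths can be made equal while at most doubling the rank. By decreasing $s$, or the widths in Step~2, we can also make all widths smaller than any prescribed power of $1/n$, at the cost of a larger $C$. Proposition~\ref{prop:count} then applies with $\delta\le\eps^2$ to weights that are polynomially Lipschitz functions of the characters defining $B$.
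\end{rem}

We have not determined whether Theorem~\ref{thm:main} holds with $\eta=0$, nor whether the widths can be bounded below by an absolute constant while the rank remains $O(d+1)$.

\end{document}
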